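\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\U}{\mathbb{U}_1}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Functorial complexity of C*-algebras]{Universal groupoids and the
functorial complexity of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simple separable C*-algebras have strictly lower functorial
Borel complexity than commutative ones, although the two isomorphism relations
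are Borel bireducible. The gap is witnessed by an explicit Borel equivalence
relation, induced by a free action of an abelian Polish group. In contrast,
commutative C*-algebras, Banach spaces, operator systems, metric spaces, and
isometries of the Urysohn sphere all have the complexity of a universal Polish
groupoid. We also prove that a Polish group has an action whose groupoid is
universal if and only if it is a universal Polish group, that there is no
universal Borel groupoid, and that countable graphs are not functorially
reducible to countable linear orders. This settles the three remaining problems
of Lupini on functorial complexity. We also give a negative answer to Sabok's
question whether the automorphism group of the Cuntz algebra $\mathcal{O}_2$ is
a universal Polish group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classification theorem usually does more than decide which objects are
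isomorphic. It also turns isomorphisms of objects into isomorphisms of
invariants, in a way that respects composition. Borel reducibility of
equivalence relations takes only the first task into account, and as a result
it identifies problems of very different appearance. Isometry of Polish metric
spaces \cite{GK}, isometry of separable Banach spaces \cite{Me2}, conjugacy of
isometries of the Urysohn space \cite{Me1}, and homeomorphism of compact
metrizable spaces \cite{Zi} are all complete among the orbit equivalence
relations of Polish group actions. The effect is especially visible for
C*-algebras. By \cite{EFPRTT,FTT,Sa}, isomorphism of arbitrary separable
C*-algebras is Borel reducible to isomorphism of simple unital AI algebras, one
of the best understood classes in the Elliott program.

Lupini \cite{Lu} proposed a refinement that takes the second task into account
as well. A classification problem is modeled by a Borel groupoid, and a
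reduction is a Borel functor that is injective on isomorphism classes. He
proved that over a countable Borel equivalence relation this is a proper
refinement exactly when the relation is not treeable. His motivating example
was the coincidence above between well-behaved and arbitrary C*-algebras, which
his results do not reach. He concluded with four problems. Chen \cite{Ch}
solved the first, by showing that every Polish groupoid is Borel equivalent to
the groupoid of a Polish group action. The other three ask which classes of
groupoids have universal elements, whether six familiar complete classification
problems remain bireducible as groupoids, and whether two Borel complete
classes of countable structures can differ as groupoids
\cite[Problems 9.2--9.4]{Lu}. We solve these three problems.

Our main result is that functorial complexity does separate simple C*-algebras
from arbitrary ones, and even from commutative ones. Let $R$ be a nonzero
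abelian Polish group without nontrivial continuous unitary representations, and
define a relation $E$ on $R^{\omega\times\omega\times\omega}$ by
\begin{equation}\label{eq:E}
x\mathrel{E}y\quad\text{iff}\quad
\lim_{n}\lim_{j}\,(x_{m,n,j}-y_{m,n,j})=0\ \text{ for every }m.
\end{equation}
This is a Borel equivalence relation, induced by a free action of an abelian
Polish group. We show that $E$ can be classified functorially by commutative
C*-algebras, but not by simple C*-algebras (Theorem \ref{thm:main}). The simple
algebras are not assumed to be unital or nuclear. Since the objects of $E$ have
no automorphisms, the obstruction does not come from comparing automorphism
groups. It follows that the construction of a simple C*-algebra with a
prescribed trace simplex, which is Borel on objects \cite{FTT}, cannot be made
into a Borel functor, even over an equivalence relation. We also show that the
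other five groupoids in Lupini's list are bireducible with a universal Polish
groupoid (Theorem \ref{thm:five}). Thus the list contains exactly two degrees
of complexity. The method behind the main result also separates countable
linear orders from countable graphs (Theorem \ref{thm:LO}).

Our second result concerns the acting group. The group $\Aut(\mathcal{O}_2)$
induces a complete orbit equivalence relation, and this led Sabok to ask whether
it is a universal Polish group \cite[Question 9.1]{Sa}. Ding, Li, and Peng
\cite{DLP} recently showed, with a different group, that completeness of an
orbit equivalence relation does not force the group to be universal. We prove
that functorial completeness does force this: a Polish group has an action
whose groupoid is universal if and only if it contains a copy of every Polish
group (Corollary \ref{cor:groups}). The automorphism group of a simple
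C*-algebra never does (Proposition \ref{prop:aut}). A variant of the proof of
Corollary \ref{cor:groups} shows that there is no universal Borel groupoid
(Theorem \ref{thm:noBorel}).

The positive results are functorial versions of theorems of Zielinski
\cite{Zi} and Melleray \cite{Me1}, and use ideas from their proofs and from
\cite{EFPRTT,RZ}. For linear orders, the closest earlier results say that they
are not faithfully Borel complete \cite{Ga1}, and that a graph cannot be
uniformly interpreted in its Friedman--Stanley ordering \cite{HM,KSV}. Those
results concern recovering a structure from a linear order, which a functorial
reduction is not required to do. The proof of our main result combines a Baire
category argument in the style of Hjorth's theory of turbulence \cite{Hj} with
the averaging method of Aharoni, Maurey, and Mityagin \cite{AMM}. The relation
\eqref{eq:E} is modeled on Polishable subgroups that are not
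$\boldsymbol{\Pi}^0_3$; see \cite{FS}.

Section \ref{sec:prelim} fixes the notation and proves an averaging lemma.
Section \ref{sec:universal} contains the universality results. In Section
\ref{sec:limits} we give a criterion for a functor to fail to be a reduction,
and apply it to linear orders. The main theorem is proved in Section
\ref{sec:simple}. Section \ref{sec:isotropy} deals with universal Polish groups
and with Borel groupoids, and Section \ref{sec:problems} lists some problems.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Groupoids and functorial reducibility}\label{sub:groupoids}

We use the terms \emph{Borel groupoid} and \emph{Polish groupoid} as in
\cite{Lu}. A \emph{reduction} from a groupoid $\mathcal{G}$ to a groupoid
$\mathcal{H}$ is a Borel functor that sends nonisomorphic objects to
nonisomorphic objects. It need not be full or faithful. We write
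$\mathcal{G}\leq_B\mathcal{H}$ when a reduction exists. Equivalence relations
are regarded as principal groupoids. If a group $G$ acts on $X$, the action
groupoid $G\ltimes X$ has an arrow $(g,x)$ from $x$ to $gx$ for all $g\in G$
and $x\in X$.

We will use the following three results.
\begin{enumerate}
\item[(F1)] Every Polish groupoid is reducible to the action groupoid of a
Borel action of a Polish group \cite{Ch}.
\item[(F2)] Every Borel action of a Polish group on a standard Borel space is
continuous for some Polish topology generating the Borel structure
\cite[Theorem 5.2.1]{BK}.
\item[(F3)] If $G$ is a closed subgroup of a Polish group $H$, then every
Polish $G$-space $X$ is a closed $G$-subspace of a Polish $H$-space $Y$ whose
$H$-orbits each meet $X$ in a single $G$-orbit \cite[Theorem 2.3.5]{BK}. In
particular $G\ltimes X\leq_B H\ltimes Y$.
\end{enumerate}

A groupoid is \emph{complete} if it is reducible to a Polish groupoid and every
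Polish groupoid is reducible to it. So a complete Polish groupoid is the same
as a universal one. A Polish group is \emph{universal} if every Polish group is
isomorphic to one of its closed subgroups. A statement holds
\emph{generically} on an open set $U$ if it holds on a comeager subset of $U$.

\subsection{Groupoids of separable structures}

A \emph{structure} is a nonempty complete separable metric space with countably
many operations and real-valued relations, which have prescribed moduli of
uniform continuity on bounded sets. Banach spaces, operator systems, and
C*-algebras are structures in the usual way \cite{EFPRTT}. Countable structures
carry the discrete metric.

We code a structure $M$ by a dense sequence $(p_i^M)$ that is closed under the
operations, together with the values of the metric, the relations, and the
operations on this sequence. An isomorphism $\theta\colon M\to N$ is coded by
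the numbers $d(\theta(p^M_i),p^N_j)$. This makes each of the classes above into
a Borel groupoid. In \cite{Lu} structures are coded instead by closed subsets
of the Urysohn space, and isomorphisms by their graphs. Borel choices of dense
sequences and of isometric embeddings give reductions in both directions, so
the choice of coding does not matter.

Suppose that $F$ is a Borel functor from $G\ltimes X$ to a groupoid of
structures. We write $M_x$ for the structure $F(x)$, and $p_i(x)$ for the terms
of its dense sequence. A \emph{Borel section} is a map $x\mapsto a(x)\in M_x$
such that all the functions $x\mapsto d(a(x),p_i(x))$ are Borel. Its translate
by $g\in G$ is the Borel section
\[
a^g(x)=F(g,x)^{-1}\bigl(a(gx)\bigr).
\]
Translation commutes with the operations, and $(a^g)^k=a^{gk}$. Since $F(k,x)$
is an isometry,
\begin{equation}\label{eq:transport}
d\bigl(a^{gk}(x),a^k(x)\bigr)=d\bigl(a^g(kx),a(kx)\bigr).
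\end{equation}

\subsection{Exotic groups}

A topological group is \emph{exotic} if all its strongly continuous unitary
representations are trivial. There exist nonzero exotic abelian Polish groups.
The first examples are due to Herer and Christensen \cite{HC}, and Banaszczyk
\cite{Ba} found examples among the quotients of $\ell^2$ by discrete subgroups.
A finite power of an exotic group is exotic.

Let $D$ be a countable abelian group, and fix an invariant mean
$\mathfrak{m}$ on $D$. For a bounded function $\eta$ from $D$ to a Hilbert
space, set
\[
\|\eta\|_{\mathfrak{m}}=\mathfrak{m}\bigl(r\mapsto\|\eta(r)\|^2\bigr)^{1/2}.
\]
The proof of the next lemma combines the averaging method of \cite{AMM} with
the extraction of the continuous part of a representation, as in \cite{dLG}.

\begin{lemma}\label{lem:average}
Suppose that $D$ is a countable dense subgroup of an exotic abelian Polish
group $R$, that $V$ is a neighborhood of $0$ in $R$, and that $\eta$ is a
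bounded function from $D$ to a Hilbert space. If
$\|\eta(r+v)-\eta(r)\|\leq\delta$ for all $r\in D$ and $v\in D\cap V$, then
$\|\eta(\cdot+s)-\eta\|_{\mathfrak{m}}\leq 2\delta$ for every $s\in D$.
\end{lemma}

\begin{proof}
The Hausdorff completion of the space of bounded functions under
$\|\cdot\|_{\mathfrak{m}}$ is a Hilbert space, and translation defines a
unitary representation $\pi$ of $D$ on it. All norms below are taken in this
space. Choose neighborhoods $V_i$ of $0$ with $V_0=V$ and
$V_{i+1}+V_{i+1}\subset V_i$. Let $C_i$ be the closed convex hull of
$\pi(D\cap V_i)\eta$, and let $\zeta_i$ be its element of least norm. Then
\begin{equation}\label{eq:convex}
\|\zeta'-\zeta_i\|^2\leq\|\zeta'\|^2-\|\zeta_i\|^2
\quad\text{for }\zeta'\in C_i.
\end{equation}
The sets $C_i$ decrease, so the norms $\|\zeta_i\|$ increase to a finite limit.
By \eqref{eq:convex} the sequence $(\zeta_i)$ converges to some
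$\zeta\in C_0$, and by hypothesis $\|\zeta-\eta\|\leq\delta$.

If $v\in D\cap V_{i+1}$, then $\pi(v)\zeta_{i+1}\in C_i$, whence
$\|\pi(v)\zeta_{i+1}-\zeta_i\|^2\leq\|\zeta_{i+1}\|^2-\|\zeta_i\|^2$. It
follows that $\pi(v)\zeta\to\zeta$ as $v\to 0$ in $D$. So the
subrepresentation generated by $\zeta$ is continuous, and it extends to $R$.
Since $R$ is exotic, $\zeta$ is invariant. Therefore
$\|\pi(s)\eta-\eta\|\leq 2\|\eta-\zeta\|\leq2\delta$.
\end{proof}

\section{Universal Polish groupoids}\label{sec:universal}

\subsection{Compact spaces}

Let $\mathbf{K}$ be the Borel groupoid of nonempty compact subsets of the
Hilbert cube $Q=[0,1]^\omega$, whose arrows are the homeomorphisms, identified
with their graphs. Zielinski's completeness proof \cite{Zi} marks closed sets by
sequences of isolated points, which cannot in general be chosen equivariantly.
We use copies of the closed sets themselves instead.

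\begin{theorem}\label{thm:compact}
If $G$ is a Polish group and $X$ is a Polish $G$-space, then
$G\ltimes X\leq_B\mathbf{K}$.
\end{theorem}

\begin{proof}
Fix a bounded right-invariant compatible metric $d$ on $G$. The left translates
of the functions $d(\cdot,h)$, for $h\in G$, generate a separable unital
C*-algebra on which $G$ acts continuously. Its spectrum $Y$ is a compact
metrizable $G$-space that contains $G$, with the left translation action, as a
dense $G_\delta$ subspace. Let $(O_n)$ be a basis of $X$, and put
\[
P_n(x)=\{k\in G:k^{-1}x\in O_n\}.
\]
This set is open in $G$, and $P_n(gx)=gP_n(x)$. Let $A_n(x)$ be its closure in
$Y$. The set of $x$ such that $A_n(x)$ meets a given open set is open, so
$x\mapsto A_n(x)$ is Borel.

Let $Y'$ be the cone over $Y\times[0,1]$, with vertex $v$. Let
$A'_n(x)\subset Y'$ be the cone over $A_n(x)\times[0,1]$, which is $\{v\}$ if
$A_n(x)$ is empty. Fix a sequence $(n_m)_{m\geq1}$ in which every natural
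number occurs infinitely often. Let $S_m$ be a union of $n_m+3$ distinct
segments of length $1/m$ issuing from the center of the closed unit disc
$\mathbb{D}$. Define the compact set $Z_x\subset Y'\times\mathbb{D}\times[0,1]$
by
\[
Z_x=\bigl(Y'\times\{0\}\times\{0\}\bigr)\cup
\bigcup_{m\geq1}\Bigl(\bigl(A'_{n_m}(x)\times\{0\}\bigr)\cup
\bigl(\{v\}\times S_m\bigr)\Bigr)\times\{1/m\}.
\]
The group $G$ acts on the ambient space through $Y$. The map $x\mapsto Z_x$ is
Borel, and $Z_{gx}=gZ_x$. After embedding the ambient space in $Q$, we obtain a
Borel functor by sending $(g,x)$ to the restriction of $g$ to $Z_x$.

Suppose that $h\colon Z_x\to Z_y$ is a homeomorphism. The components of $Z_x$
are the level sets of the last coordinate. Only the one at level $0$ fails to
be open, so $h$ restricts to a homeomorphism of $Y'$. Call a point an
\emph{endpoint} if it corresponds to $0$ under a homeomorphism between one of
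its neighborhoods and $[0,1)$. If $A_n(x)$ is nonempty, then every nonempty
open subset of $A'_n(x)$ contains a two-dimensional cell. Hence the component
at level $1/m$ has exactly $n_m+3$ endpoints. The open components with $n+3$
endpoints accumulate exactly on $A'_n(x)$ at level $0$. Therefore
$h(A'_n(x))=A'_n(y)$ for every $n$.

Let $G(x)$ be the set of $k\in G$ that lie in no $A_n(x)\setminus P_n(x)$. It
is comeager in $Y$. Hence the points of $Y'\setminus\{v\}$ with $Y$-coordinate
in $G(x)$ form a comeager subset of $Y'$, and the same holds for $G(y)$. So
there is $z\in Y'$ such that $z$ and $h(z)$ have $Y$-coordinates $k\in G(x)$
and $l\in G(y)$, respectively. Then $k^{-1}x\in O_n$ if and only if
$l^{-1}y\in O_n$, for every $n$. Thus $k^{-1}x=l^{-1}y$, and $x$ and $y$ lie in
the same orbit.
\end{proof}

\subsection{Isometries of the Urysohn sphere}

Let $\U$ be the Urysohn space of diameter $1$, and let $\mathbf{Conj}$ be the
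Polish groupoid of the action of $\Iso(\U)$ on itself by conjugation. The
following construction is adapted from \cite{Me1}. We go through it in order to
see that it is functorial.

\begin{proposition}\label{prop:urysohn}
The groupoid of Polish metric spaces is reducible to $\mathbf{Conj}$. Moreover,
every groupoid of structures is reducible to the action groupoid of a Polish
$\Iso(\U)$-space.
\end{proposition}

\begin{proof}
After replacing $d$ with $d/(1+d)$, we may assume that all metrics are bounded
by $1$. For such a space $Y$, let $E(Y)$ be the set of finitely supported
Kat\v{e}tov functions, with the supremum metric. These are the functions
$f\colon Y\to[0,1]$ such that $|f(y)-f(y')|\leq d(y,y')\leq f(y)+f(y')$ and
\[
f(y)=\min\Bigl\{1,\min_{a\in S}\bigl(f(a)+d(a,y)\bigr)\Bigr\}
\]
for some finite nonempty $S\subset Y$, called a support of $f$. We identify
$y\in Y$ with $d(y,\cdot)\in E(Y)$.

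Given a Polish metric space $M$, let $Y_0=M$ and let $\varphi_0$ be the
identity. Let $Y_{n+1}$ be the amalgam over $Y_n$ of the copies
$E(Y_n)\times\{i\}$, for $i\in\mathbb{Z}$, in which
\[
d\bigl((f,i),(f',i')\bigr)=\min\Bigl\{1,\inf_{y\in Y_n}\bigl(f(y)+f'(y)\bigr)
\Bigr\}\quad\text{for }i\neq i'
\]
and points at distance zero are identified. Extend $\varphi_n$ by
$\varphi_{n+1}(f,i)=(f\circ\varphi_n^{-1},i+1)$. The union of the $Y_n$ has the
one-point extension property, so its completion $\widehat M$ is isometric to
$\U$. The $\varphi_n$ induce an isometry $\varphi_M$ of $\widehat M$. Every
surjective isometry $\theta\colon M\to N$ extends, stage by stage, to a
surjective isometry $\widehat\theta$ with
$\widehat\theta\varphi_M=\varphi_N\widehat\theta$, and this extension respects
composition.

We claim that, for $y,y'\in\widehat M$,
\begin{equation}\label{eq:escape}
\liminf_{k\to\infty}d(\varphi_M^k y,y')\geq\min\{1,d(y,M)+d(y',M)\}.
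\end{equation}
This is clear on $Y_0$. Suppose that it holds on $Y_n$, and let $y=(f,i)$ and
$y'=(f',i')$ have supports $S$ and $S'$. When $i+k\neq i'$ we have
\[
d(\varphi_M^ky,y')\geq\min\Bigl\{1,\min_{a\in S,\,a'\in S'}
\bigl(f(a)+d(\varphi_M^ka,a')+f'(a')\bigr)\Bigr\}.
\]
Since $f(a)+d(a,M)\geq d(y,M)$, and similarly for $y'$, we obtain
\eqref{eq:escape} on $Y_{n+1}$. Both sides of \eqref{eq:escape} are
$1$-Lipschitz in each variable, so the claim follows. Taking $y=y'$ shows that
the set of fixed points of $\varphi_M$ is exactly $M$.

Kat\v{e}tov functions with rational values on supports taken from the given
dense sequences provide a dense sequence in $\widehat M$. With respect to it,
the codes of $\widehat M$, $\varphi_M$, and $\widehat\theta$ are Borel in $M$
and $\theta$. The back-and-forth construction, with the least suitable index
chosen at each step, gives surjective isometries $i_M\colon\widehat M\to\U$ that
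are Borel in $M$; see \cite{Ch,EFPRTT,GK}. The assignments
$M\mapsto i_M\varphi_Mi_M^{-1}$ and $\theta\mapsto i_N\widehat\theta\,i_M^{-1}$
define a Borel functor to $\mathbf{Conj}$. It is a reduction because conjugate
isometries have isometric sets of fixed points.

For the second assertion we follow \cite{EFPRTT}. Send a structure $M$ to the
sequence consisting of $i_M(M)$ and the images under $i_M$ of the graphs of its
operations and relations. These are closed subsets of spaces of the form
$\U^k$ or $\U^k\times\mathbb{R}$, and such sequences form a Borel
$\Iso(\U)$-space. The same formula on arrows gives a reduction, and we conclude
by (F2).
\end{proof}

\subsection{Five complete groupoids}

\begin{theorem}\label{thm:five}
The groupoid $\mathbf{Conj}$ is a universal Polish groupoid. The groupoids of
separable commutative C*-algebras, of separable Banach spaces with linear
isometries, of separable operator systems, and of Polish metric spaces are
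complete. So are $\mathbf{K}$ and the groupoid of all separable C*-algebras.
\end{theorem}

\begin{proof}
By (F1), (F2), and Theorem \ref{thm:compact}, every Polish groupoid is
reducible to $\mathbf{K}$. Consider the functor that sends $Z$ to $C(Z)$, and a
homeomorphism $h$ to $f\mapsto f\circ h^{-1}$. It is Borel when polynomials in
the coordinates are used as dense sequences. By the Banach--Stone theorem it is
a reduction, whether $C(Z)$ is regarded as a C*-algebra, as an operator system,
or as a Banach space. By the Mazur--Ulam theorem, $Z\mapsto C(Z,\mathbb{R})$ is
also a reduction to metric spaces. Proposition \ref{prop:urysohn} supplies the
remaining reductions.
\end{proof}

\section{Iterated limits}\label{sec:limits}

\subsection{Generic continuity of Borel functors}

The following is a version for functors of Hjorth's orbit continuity lemma; see
\cite[Chapter 3]{Hj}.

\begin{lemma}\label{lem:continuity}
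Suppose that $G$ is a Polish group, $X$ is a Polish $G$-space, and $F$ is a
Borel functor from $G\ltimes X$ to a groupoid of structures. Let $a$ be a Borel
section, $\varepsilon>0$, and $U\subset X$ a nonempty open set. There are a
nonempty open set $U'\subset U$ and a neighborhood $V$ of the identity in $G$
such that, for every $g\in V$, we have $d(a^g,a)\leq\varepsilon$ generically on
$U'$.
\end{lemma}

\begin{proof}
The Borel sets $B_i=\{(k,x):d(a^k(x),p_i(x))<\varepsilon/2\}$ cover
$G\times X$. Hence some $B_i$ is comeager in a nonempty open rectangle
$W\times O$ with $WO\subset U$. Choose a nonempty open $W'\subset W$ and a
neighborhood $V$ of the identity with $VW'\subset W$, and let $U'=W'O$.

Fix $g\in V$. For comeager many $(k,x)\in W'\times O$, both $(k,x)$ and
$(gk,x)$ belong to $B_i$. For these pairs $d(a^g(kx),a(kx))\leq\varepsilon$ by
\eqref{eq:transport}. The map $(k,x)\mapsto kx$ from $W'\times O$ onto $U'$ is
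continuous and open, so a Borel subset of $U'$ with comeager preimage is
comeager.
\end{proof}

\subsection{The equivalence relation $E_R$}\label{sub:ER}

Let $R$ be a nonzero abelian Polish group. Fix a complete invariant metric on
$R$, and write $|r|$ for the distance from $r$ to $0$. Let
$X=R^{\omega\times\omega}$. We call $(x_{n,j})_{j\in\omega}$ the $n$-th
\emph{row} of $x\in X$. Let $G_R$ be the subgroup of those $g\in X$ such that
$g_{n,\infty}=\lim_jg_{n,j}$ exists for every $n$ and $\lim_ng_{n,\infty}=0$.

Subtracting from each row its limit identifies $G_R$ with
$c_0(R)^\omega\times c_0(R)$, where $c_0(R)$ is the group of null sequences
with the supremum metric. This makes $G_R$ a Polish group, in which the sets
\[
V_N=\{g\in G_R: |g_{n,j}|\leq 1/N\text{ for }n<N,\ j\in\omega,\text{ and }
|g_{n,\infty}|\leq1/N\text{ for all }n\}
\]
form a neighborhood basis at $0$. The inclusion of $G_R$ in $X$ is continuous.
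The coset equivalence relation $E_R$ of $G_R$ is therefore Borel, and as a
Borel groupoid it is isomorphic to $G_R\ltimes X$.

We need three more subgroups of $X$. Fix a countable dense subgroup $D$ of $R$.
\begin{itemize}
\item $X_{\geq N}$ consists of the matrices whose first $N$ rows vanish.
\item $K\cong R^\omega$ consists of the matrices whose rows are constant.
\item $\Gamma$ consists of the elements of $K$ that have entries in $D$ and
finitely many nonzero rows.
\end{itemize}
The group $\Gamma$ is countable, contained in $G_R$, and dense in $K$, while
$K$ is not contained in $G_R$.

The feature of $G_R$ that we will exploit is the following. Given
$\gamma\in\Gamma\cap X_{\geq N}$ and $J\in\omega$, let $\gamma^{[J]}$ be
obtained from $\gamma$ by setting the entries with $j<J$ equal to zero. Then
$\gamma^{[J]}\to0$ in $X$ as $J\to\infty$, and yet
\begin{equation}\label{eq:split}
\gamma-\gamma^{[J]}\in V_N\quad\text{for every }J.
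\end{equation}

Let $P$ be a Polish space, and let $X$ act on $P\times X$ by translation in the
second coordinate. We write this action additively.

\begin{definition}
Suppose that $F$ is a Borel functor from $G_R\ltimes(P\times X)$ to a groupoid
of structures, and $a$ is a Borel section. A pair $(U,N)$ \emph{controls $a$
within $\varepsilon$} if $U$ is a nonempty open $X_{\geq N}$-invariant subset
of $P\times X$ and, for every $g\in V_N$, we have $d(a^g,a)\leq\varepsilon$
generically on $U$.

The functor $F$ is \emph{flat} if there is a constant $c$ with the following
property. Whenever $(U,N)$ controls a Borel section $a$ within
$\varepsilon>0$, and $\gamma\in\Gamma\cap X_{\geq N}$, we have
$d(a^\gamma,a)\leq c\varepsilon$ generically on $U$.
\end{definition}

A basic open set is $X_{\geq N}$-invariant for all large $N$. So by Lemma
\ref{lem:continuity}, for given $a$ and $\varepsilon$, every nonempty open set
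contains a set $U$ such that some pair $(U,N)$ controls $a$ within
$\varepsilon$.

\begin{proposition}\label{prop:flat}
Suppose that $F$ is flat, $C_0\subset P\times X$ is comeager, and $(\gamma_i)$
is a sequence in $\Gamma$ converging to $k\in K$. There is a point $x$ such
that $x$, $y=x+k$, and all the points $x+\gamma_i$ belong to $C_0$, and there
is an isomorphism $\theta\colon M_y\to M_x$ with
$\theta(p_n(y))=\lim_ip_n^{\gamma_i}(x)$ for every $n$. In particular $F$ is
not a reduction.
\end{proposition}

\begin{proof}
Let $\mathcal{S}$ be a countable family of Borel sections that contains the
$p_n$ and is closed under the operations and under translation by $\Gamma$.

Suppose that $(U,N)$ controls $a$ within $\varepsilon$, and that
$\gamma\in\Gamma$ satisfies $|\gamma_{n,0}|\leq1/N$ for $n<N$. Write
$\gamma=\gamma'+\gamma''$, where $\gamma'\in\Gamma\cap V_N$ is supported on the
first $N$ rows and $\gamma''\in\Gamma\cap X_{\geq N}$. Since $U+\gamma''=U$,
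flatness and \eqref{eq:transport} give
\begin{equation}\label{eq:near}
d(a^\gamma,a)\leq d(a^{\gamma'+\gamma''},a^{\gamma''})+d(a^{\gamma''},a)
\leq(1+c)\varepsilon
\end{equation}
generically on $U$.

For each $a\in\mathcal{S}$ and each rational $\varepsilon>0$, choose countably
many controlling pairs whose open sets have dense union. Let $C\subset C_0$ be
a comeager $\Gamma$-invariant set that is contained in all these unions and
omits the exceptional sets of the corresponding instances of \eqref{eq:near}.
Shrinking $C$, we may assume that the Borel functions
$z\mapsto\rho(a_1(z),\dots,a_l(z))$ are continuous on $C$, where
$a_1,\dots,a_l\in\mathcal{S}$ and $\rho$ is the metric or one of the relations.
By construction, for $a\in\mathcal{S}$ and $z_0\in C$,
\begin{equation}\label{eq:joint}
d(a^\gamma(z),a(z))\to0\quad\text{as }z\to z_0\text{ in }C
\text{ and }\gamma\in\Gamma\text{ tends to }0\text{ in }K.
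\end{equation}

Pick $x\in C\cap(C-k)$ and let $y=x+k$. For $a\in\mathcal{S}$ we have
\[
d\bigl(a^{\gamma_j}(x),a^{\gamma_i}(x)\bigr)
=d\bigl(a^{\gamma_j-\gamma_i}(x+\gamma_i),a(x+\gamma_i)\bigr),
\]
which tends to $0$ as $i,j\to\infty$ by \eqref{eq:joint} with $z_0=y$. Set
$\theta(a(y))=\lim_ia^{\gamma_i}(x)$. For $\rho$ as above,
\[
\rho\bigl(a_1^{\gamma_i}(x),\dots,a_l^{\gamma_i}(x)\bigr)
=\rho\bigl(a_1(x+\gamma_i),\dots,a_l(x+\gamma_i)\bigr)
\to\rho\bigl(a_1(y),\dots,a_l(y)\bigr).
\]
Hence $\theta$ is well defined and isometric, and it preserves the relations.
It preserves the operations because translation does. So it extends to an
embedding of $M_y$ into $M_x$. Finally
\[
\theta\bigl(a^{-\gamma_i}(y)\bigr)=\lim_ja^{\gamma_j-\gamma_i}(x),
\]
and this tends to $a(x)$ as $i\to\infty$ by \eqref{eq:joint} with $z_0=x$. Thus
$\theta$ has dense range, and so it is onto. The last assertion follows by
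taking $k\notin G_R$.
\end{proof}

\subsection{Linear orders}

Countable graphs and countable linear orders are both Borel complete
\cite{FrSt}. The next theorem therefore solves \cite[Problem 9.4]{Lu}. Its
proof is a simple model for the argument of Section \ref{sec:simple}.

\begin{theorem}\label{thm:LO}
The equivalence relation $E_{\mathbb{Z}/2\mathbb{Z}}$ is reducible to the
groupoid of countable graphs, but not to the groupoid of countable linear
orders.
\end{theorem}

\begin{proof}
Let $R=\mathbb{Z}/2\mathbb{Z}$. Then $G_R$ is a countable product of countable
discrete groups, and hence a closed subgroup of $S_\infty$. By (F3) and the
universality of the logic action \cite[Theorem 2.7.3]{BK}, $E_R$ is reducible
to the groupoid of countable structures in some countable relational language.
The usual coding of such structures by graphs \cite[Section 13.1]{Ga2} is
functorial. This proves the first assertion.

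Let $F$ be a Borel functor from $E_R$ to linear orders. By Proposition
\ref{prop:flat}, with $P$ a point, it is enough to show that $F$ is flat with
$c=1$. Suppose that $(U,N)$ controls $a$ within $\varepsilon$. We may assume
that $\varepsilon<1$, so that $a^g=a$ generically on $U$ for every $g\in V_N$.
Let $\gamma\in\Gamma\cap X_{\geq N}$, and suppose that $a^\gamma\neq a$ on a
nonmeager subset of $U$. By symmetry we may assume that $a^\gamma<a$
generically on a nonempty basic open set $U'\subset U$.

Choose $J$ so large that $g=\gamma^{[J]}$ satisfies $U'+g=U'$. By
\eqref{eq:split} and \eqref{eq:transport}, $a^\gamma=a^g$ generically on $U'$.
So there is $x\in U'$ such that $a^g<a$ holds both at $x$ and at $x+g$.
Applying $F(g,x)^{-1}$ to the second inequality gives
$a^{2g}(x)<a^g(x)<a(x)$. This is impossible, since $2g=0$.
\end{proof}

\section{Simple C*-algebras}\label{sec:simple}

Throughout this section $R$ is a nonzero exotic abelian Polish group, and the
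notation is that of Subsection \ref{sub:ER}. Simple C*-algebras are assumed to
be nonzero and separable.

\subsection{The main estimate}

If $w=(w_1,\dots,w_l)$ is a column of elements of a C*-algebra $A$ and
$c\in A$, we write $w^*cw=\sum_iw_i^*cw_i$ and
$\|w\|=\|\sum_iw_i^*w_i\|^{1/2}$. Simplicity enters the proof of the main
theorem only through the following standard fact.

\begin{lemma}\label{lem:column}
Suppose that $A$ is a simple C*-algebra, $e\in A$ is positive of norm $1$, and
$b\in A$ satisfies $\|b\|>t>0$. There is a finite column $w$ over $A$ such that
\begin{equation}\label{eq:column}
\|w\|<1\quad\text{and}\quad\|w^*b^*bw-t^2e\|<t^2/4.
\end{equation}
\end{lemma}

\begin{proof}
Choose $t'$ with $t<t'<\|b\|$. Let $f(\lambda)=\max\{\lambda-t'^2,0\}$, and let
$h(\lambda)=f(\lambda)/\sqrt\lambda$, with $h(0)=0$. The positive element
$f(b^*b)^2$ is nonzero, so it generates $A$ as a closed ideal. Hence $e$ is a
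limit of finite sums $q=\sum_iy_i^*f(b^*b)^2y_i$. For $w_i=t\,h(b^*b)y_i$ we
have $w^*b^*bw=t^2q$ and $\sum_iw_i^*w_i\leq(t/t')^2q$. So \eqref{eq:column}
holds when $q$ is close enough to $e$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Suppose that $F$ is a Borel functor from $G_R\ltimes(P\times X)$ to the groupoid
of simple C*-algebras. Assume that there is a Borel section $e$, with positive
values of norm $1$, such that for every $g\in G_R$ we have $\|e^g-e\|\leq1/4$
generically on $P\times X$. Then $F$ is flat.
\end{proposition}

\begin{proof}
Suppose that $(U,N)$ controls $a$ within $\varepsilon$, and let
$\gamma\in\Gamma\cap X_{\geq N}$. Put $b=a^\gamma-a$, and suppose that
$\|b\|>t>0$ on a nonmeager subset of $U$. We will show that
$t\leq3\sqrt2\,\varepsilon$, which gives flatness with $c=5$.

The conditions \eqref{eq:column} are open in $w$. So at every point $x$ with
$\|b(x)\|>t$ they hold for a column whose entries are among the $p_i(x)$. There
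are only countably many such columns of sections. Hence there are a single
column $w$ of Borel sections, say of length $l$, a constant $L$, and a nonempty
open set $U_1\subset U$ such that \eqref{eq:column} and $\|a\|\leq L$ hold
generically on $U_1$.

Fix $\delta>0$. Applying Lemma \ref{lem:continuity} to each entry of $w$, we
find a nonempty basic open set $U_2\subset U_1$ and a neighborhood
$V\subset V_N$ of $0$ such that, for every $g\in V$, we have
$\|w^g-w\|\leq\delta$ generically on $U_2$. Choose $J$ such that $U_2$ is
invariant under all matrices whose entries with $j<J$ vanish. Choose $k$ such
that $\gamma$ is supported on the rows $N,\dots,N+k-1$. Define a continuous
homomorphism $\iota\colon R^k\to G_R$ by letting $\iota(r)_{N+i,j}=r_i$ for
$i<k$ and $j\geq J$, and letting all other entries be zero. Then $U_2$ is
invariant under $\iota(R^k)$. By \eqref{eq:split} we can write
\[
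\gamma=\iota(s)+h\quad\text{with }s\in D^k\text{ and }h\in V_N.
\]

The set $\iota(D^k)\cup\{h\}$ is countable. So we can choose $x\in U_2$ such
that all the generic inequalities above, as far as they involve translation
only by elements of this set, hold at every point of $x+\iota(D^k)$. This
includes the inequalities for $e$ and those expressing that $(U,N)$ controls
$a$. Represent the C*-algebra $F(x)$ on a Hilbert space $H$ with a unit vector
$\xi$ such that $\langle e(x)\xi,\xi\rangle=1$, and let it act diagonally on
$H^l$. For $r\in D^k$ put
\[
T(r)=a^{\iota(r)}(x)\qquad\text{and}\qquad\eta(r)=w^{\iota(r)}(x)\,\xi\in H^l.
\]
Then $\|T(r)\|\leq L$ and $\|\eta(r)\|\leq1$. We estimate
$(T(r+s)-T(r))\eta(r)$ in two ways.

For the lower bound, apply $F(\iota(r),x)^{-1}$ to \eqref{eq:column} at the
point $x+\iota(r)$. Since $\|e^{\iota(r)}(x)-e(x)\|\leq1/4$, we obtain
\[
\|b^{\iota(r)}(x)\eta(r)\|^2\geq
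t^2\langle e^{\iota(r)}(x)\xi,\xi\rangle-t^2/4\geq t^2/2.
\]
Moreover $b^{\iota(r)}(x)=a^{h+\iota(r+s)}(x)-T(r)$. Since $h\in V_N$, it
follows from \eqref{eq:transport} that
$\|a^{h+\iota(r+s)}(x)-T(r+s)\|\leq\varepsilon$. Therefore
\begin{equation}\label{eq:lower}
\|(T(r+s)-T(r))\eta(r)\|\geq t/\sqrt2-\varepsilon
\quad\text{for every }r\in D^k.
\end{equation}

For the upper bound, let $r\in D^k$ and $v\in D^k\cap\iota^{-1}(V)$. By
\eqref{eq:transport} we have $\|\eta(r+v)-\eta(r)\|\leq\delta$ and
$\|T(r+v)-T(r)\|\leq\varepsilon$. Hence the function $\zeta(r)=T(r)\eta(r)$
satisfies $\|\zeta(r+v)-\zeta(r)\|\leq\varepsilon+L\delta$. Since $R^k$ is
exotic, Lemma \ref{lem:average} gives
\[
\|\eta(\cdot+s)-\eta\|_{\mathfrak{m}}\leq2\delta
\qquad\text{and}\qquad
\|\zeta(\cdot+s)-\zeta\|_{\mathfrak{m}}\leq2\varepsilon+2L\delta.
\]
Now
\[
(T(r+s)-T(r))\eta(r)
=\bigl(\zeta(r+s)-\zeta(r)\bigr)-T(r+s)\bigl(\eta(r+s)-\eta(r)\bigr),
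\]
so this function of $r$ has seminorm at most $2\varepsilon+4L\delta$. Comparing
with \eqref{eq:lower} yields $t/\sqrt2\leq3\varepsilon+4L\delta$. As $L$ was
chosen before $\delta$, we can let $\delta$ tend to $0$.
\end{proof}

\subsection{The complexity of simple C*-algebras}

The relation $E$ defined in \eqref{eq:E} is the coset equivalence relation of
$G_R^\omega$ in $X^\omega$. As a Borel groupoid it is isomorphic to the
principal Polish groupoid $G_R^\omega\ltimes X^\omega$. The countable power
serves to handle algebras without unit. For unital algebras one can take $e=1$
in Proposition \ref{prop:estimate} and work with $E_R$ itself.

\begin{theorem}\label{thm:main}
The Borel equivalence relation $E$ is reducible to the groupoid of separable
commutative unital C*-algebras. It is not reducible to
\begin{enumerate}
\item the groupoid of simple C*-algebras, or
\item the groupoid of any Borel action of $\Aut(A)$, for any simple C*-algebra
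$A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:compact} and Gelfand duality.

(1) Let $F$ be a Borel functor from $E$ to simple C*-algebras. Define
$e(x)=p^*p/\|p\|^2$, where $p$ is the first nonzero term of $(p_i(x))$. By Lemma
\ref{lem:continuity} there are a nonempty basic open set $U_0\subset X^\omega$
and a neighborhood $W$ of $0$ in $G_R^\omega$ such that, for every $g\in W$, we
have $\|e^g-e\|\leq1/4$ generically on $U_0$. Choose $m$ so large that $W$
contains the $m$-th factor of $G_R^\omega$, and $U_0$ imposes no condition on
the $m$-th coordinate. Then $U_0=P\times X$ for a Polish space $P$, where $X$
is the $m$-th factor. By Proposition \ref{prop:estimate} the restriction of $F$
to $G_R\ltimes(P\times X)$ is flat. By Proposition \ref{prop:flat} there are
$x,y\in U_0$ with $F(x)\cong F(y)$ whose $m$-th coordinates differ by an
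element of $K\setminus G_R$. So $F$ is not a reduction.

(2) Let $Y$ be a Borel $\Aut(A)$-space, which we may assume to be Polish by
(F2). A Borel functor from $E$ to $\Aut(A)\ltimes Y$ consists of a Borel map
$f\colon X^\omega\to Y$ and a Borel functor $F$ with constant value $A$ on
objects, such that $F(g,x)f(x)=f(x+g)$. Argue as in (1), and in Proposition
\ref{prop:flat} take $C_0\subset U_0$ to be a comeager set on which $f$ is
continuous. The sections $p_n$ are now constant, so the automorphisms
$\theta_i=F(\gamma_i,x)^{-1}$ converge to $\theta$ in $\Aut(A)$. Hence
$\theta f(y)=\lim_i\theta_if(x+\gamma_i)=f(x)$, although $x$ and $y$ are not
$E$-equivalent.
\end{proof}

The unitary group of $\ell^2$ is a closed subgroup of the automorphism group of
the compact operators on $\ell^2\oplus\mathbb{C}$. By (F3), part (2) therefore
also applies to the actions of its closed subgroups.

Combining Theorems \ref{thm:five} and \ref{thm:main} gives the solution of
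\cite[Problem 9.3]{Lu}.

\begin{corollary}
The groupoid of simple C*-algebras, and hence that of amenable simple unital
C*-algebras, is strictly below the groupoid of commutative C*-algebras. The
latter is bireducible with the groupoids of all separable C*-algebras, Banach
spaces, operator systems, metric spaces, and isometries of the Urysohn sphere.
\end{corollary}

There is a Borel map that assigns to every metrizable Choquet simplex a simple
unital AI algebra with that trace simplex \cite[Section 5]{FTT}. No such map
can be functorial, in the following strong sense.

\begin{corollary}
There is a Borel functor $x\mapsto\Delta_x$ from $E$ to metrizable Bauer
simplices with the following property. For no Borel functor $x\mapsto A_x$ from
$E$ to simple unital C*-algebras is the trace simplex of $A_x$ affinely
homeomorphic to $\Delta_x$ for every $x$.
\end{corollary}

\begin{proof}
Let $\Delta_x$ be the simplex of probability measures on the space $Z_x$ of
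Theorem \ref{thm:compact}. Its extreme boundary is $Z_x$, so a functor
$x\mapsto A_x$ as in the statement would be a reduction.
\end{proof}

\subsection{Automorphism groups}

For a single algebra the averaging argument takes only a few lines. Applied to
$\mathcal{O}_2$, it answers \cite[Question 9.1]{Sa}.

\begin{proposition}\label{prop:aut}
If $A$ is a simple C*-algebra, then no continuous homomorphism from $R^\omega$
to $\Aut(A)$ is injective. In particular $\Aut(A)$ is not a universal Polish
group.
\end{proposition}

\begin{proof}
Let $\alpha$ be such a homomorphism. Fix a positive $e\in A$ of norm $1$ and a
state $\phi$ with $\phi(e)=1$. By continuity, some factor $R$ of $R^\omega$
satisfies $\|\alpha_r(e)-e\|\leq1/2$ for all $r\in R$. By the Markov--Kakutani
theorem, the weak*-closed convex hull of $\{\phi\circ\alpha_r:r\in R\}$ contains
an $R$-invariant positive functional $\psi$, and $\psi(e)\geq1/2$. The GNS
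representation of $\psi$ is nonzero, and hence faithful. In it the action of
$R$ is implemented by a continuous unitary representation, which must be
trivial. So this factor lies in the kernel of $\alpha$.
\end{proof}

\section{Isotropy groups of universal groupoids}\label{sec:isotropy}

\subsection{Arrows that a reduction must distinguish}

A reduction is allowed to kill automorphisms. The next lemma shows that it
cannot kill all of them when isomorphism is not Borel. It is related to the
cocycle property of Hjorth and Kechris \cite{HK}. Let $\Tr$ be the compact
space of nonempty trees on $\omega$, and let $[T]$ be the set of infinite
branches of $T$. Recall that $\{T:[T]\neq\varnothing\}$ is not Borel
\cite[Theorem 27.1]{Ke}.

\begin{lemma}\label{lem:trees}
Suppose that $\mathcal{H}$ is a Borel groupoid, and $T\mapsto x_T$ and
$T\mapsto y_T$ are Borel maps from $\Tr$ to its objects, such that $x_T$ and
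$y_T$ are not isomorphic when $[T]=\varnothing$. Suppose that for
$\sigma\in[T]$ we are given an arrow $\gamma_{T,\sigma}$ from $x_T$ to $y_T$,
which is Borel in $(T,\sigma)$. Then there are $T$ and $\sigma,\tau\in[T]$ with
$\gamma_{T,\sigma}\neq\gamma_{T,\tau}$.
\end{lemma}

\begin{proof}
Otherwise $T\mapsto\gamma_{T,\sigma}$ is a partial function with analytic
graph. By the separation theorem it is Borel measurable on its domain, and so
it extends to a Borel map $c\colon\Tr\to\mathcal{H}$
\cite[Theorems 14.7 and 12.2]{Ke}. Then $[T]\neq\varnothing$ if and only if
$c(T)$ has source $x_T$ and range $y_T$. This condition is Borel, which is a
contradiction.
\end{proof}

\subsection{Universal Polish groups}

We use two theorems of Uspenskij. The group $\Homeo(Q)$ is a universal Polish
group \cite{Us1}. The group $\Iso(\U)$ is universal and \emph{minimal}, which
means that every continuous injective homomorphism from it to a Hausdorff group
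is a topological embedding \cite{Us2}.

\begin{lemma}\label{lem:cube}
A normal subgroup $N$ of $\Homeo(Q)$ that preserves a Borel probability measure
$\mu$ on $Q$ is trivial.
\end{lemma}

\begin{proof}
The set of $N$-invariant probability measures is weak*-compact and invariant
under $\Homeo(Q)$. Fix $q\in Q$ and $n\geq1$, and identify $[0,1]^{n+1}$ with a
closed Euclidean ball. The point $p=(q_0,\dots,q_{n-1},1)$ lies on its
boundary. Choose another boundary point $p'$ that is not an atom of the
marginal of $\mu$ on the first $n+1$ coordinates. The powers of a hyperbolic
M\"obius transformation of the ball, with attracting point $p$ and repelling
point $p'$, push this marginal to the point mass at $p$. Extend them to $Q$ by
the identity on the remaining coordinates. In the limit we obtain an
$N$-invariant measure concentrated on the points that begin with
$(q_0,\dots,q_{n-1})$. Letting $n\to\infty$ shows that the point mass at $q$ is
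$N$-invariant. So $N$ fixes every point of $Q$.
\end{proof}

\begin{theorem}\label{thm:isotropy}
Suppose that $\mathcal{H}$ is a Borel groupoid in which every isotropy group
has a Polish group topology generating its Borel structure. If every Polish
groupoid is reducible to $\mathcal{H}$, then some isotropy group of
$\mathcal{H}$ is a universal Polish group.
\end{theorem}

\begin{proof}
All functions in this proof are real-valued. Let $\Phi$ be the closed subspace
of $\prod_n\ell^1(\omega^n)$ consisting of the functions $f$ on
$\omega^{<\omega}$ with $f(s)=\sum_if(s^\frown i)$ for every $s$. The group
$\Homeo(Q)$ acts continuously on the Polish groups $C(Q)$ and $C(Q,\Phi)$. For
$T\in\Tr$ and $f\in C(Q,\Phi)$, define $\lambda_Tf\in C(Q)^{\omega^{<\omega}}$
by
\[
(\lambda_Tf)_s(q)=\begin{cases}
f(q)(s)&\text{if }s=\varnothing\text{ or }s\notin T,\\
0&\text{otherwise.}\end{cases}
\]
The Polish group $G=C(Q,\Phi)\rtimes\Homeo(Q)$ acts continuously on
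$Y=\Tr\times C(Q)^{\omega^{<\omega}}$ by
\[
(f,u)(T,y)=(T,u\cdot y+\lambda_Tf).
\]

Let $x_T=(T,0)$ and $y_T=(T,y)$, where $y_\varnothing=1$ and $y_s=0$ for
$s\neq\varnothing$. Suppose that $(f,u)x_T=y_T$. Then for any $q$ the function
$f(q)$ equals $1$ at the root and vanishes outside $T$. Every node at which it
is nonzero has an immediate successor at which it is nonzero, so
$[T]\neq\varnothing$. Conversely, for $\sigma\in[T]$ let $f_\sigma\in\Phi$ be
the indicator function of the set of initial segments of $\sigma$, regarded as
a constant element of $C(Q,\Phi)$. Then $f_\sigma x_T=y_T$.

Let $F$ be a reduction from $G\ltimes Y$ to $\mathcal{H}$. By Lemma
\ref{lem:trees} there are $T$ and $\sigma,\tau\in[T]$ with
$F(f_\sigma,x_T)\neq F(f_\tau,x_T)$. Put $v=f_\sigma-f_\tau$. For $g\in C(Q)$
and $u\in\Homeo(Q)$ the element $(gv,u)$ fixes $x_T$. Hence
\[
\psi(g,u)=F\bigl((gv,u),x_T\bigr)
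\]
is a homomorphism from $C(Q)\rtimes\Homeo(Q)$ to the isotropy group of
$F(x_T)$. It is Borel, and therefore continuous \cite[Theorem 9.10]{Ke}. By the
choice of $v$, its kernel does not contain the constant function $1$.

Let $N=\ker\psi\cap\Homeo(Q)$. The kernel of $\psi$ contains the commutators
$g-u\cdot g$, for $g\in C(Q)$ and $u\in N$. This set is closed under scalar
multiplication, so the kernel contains its closed linear span. That span is
thus a proper subspace of $C(Q)$. By the Hahn--Banach theorem, $N$ preserves a
nonzero signed measure on $Q$, and hence also its total variation. So $N$ is
trivial by Lemma \ref{lem:cube}. In particular $\psi$ is injective on a copy of
$\Iso(\U)$ in $\Homeo(Q)$. By minimality it embeds this universal Polish group
in the isotropy group of $F(x_T)$.
\end{proof}

\begin{corollary}\label{cor:groups}
For a Polish group $H$ the following statements are equivalent:
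\begin{enumerate}
\item $H$ is a universal Polish group;
\item $H\ltimes Y$ is a universal Polish groupoid for some Polish $H$-space $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H$ is universal, then it contains $\Iso(\U)$, and (2) follows from Theorem
\ref{thm:five} and (F3). The converse follows from Theorem \ref{thm:isotropy},
because the isotropy groups of $H\ltimes Y$ are closed subgroups of $H$.
\end{proof}

\subsection{Borel groupoids}

\begin{theorem}\label{thm:noBorel}
There is no universal Borel groupoid.
\end{theorem}

\begin{proof}
Let $\mathcal{H}$ be a Borel groupoid, and fix a Polish topology generating its
Borel structure. The set $C\subset\mathcal{H}\times\mathcal{H}$ of pairs of
noncommuting automorphisms of a common object is $\boldsymbol{\Sigma}^0_\xi$ for
some $\xi<\omega_1$. Let $B\subset2^\omega\times2^\omega$ be a universal
$\boldsymbol{\Pi}^0_\xi$ set. We construct a Borel groupoid that is not
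reducible to $\mathcal{H}$.

Let $S$ be the vector space over $\mathbb{F}_2$ with basis $2^\omega$, with its
natural standard Borel structure. Let $\beta$ be the bilinear form on $S$ whose
restriction to the basis is the indicator function of $B$. Let $\Lambda$ be the
Heisenberg group $S\times S\times\mathbb{F}_2$, with product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\beta(a,b')).
\]
The commutator of $(a,0,0)$ and $(0,b,0)$ is $z^{\beta(a,b)}$, where
$z=(0,0,1)$. The group $\Lambda$ acts linearly on
$M=\mathbb{F}_2\times S\times\mathbb{F}_2$ by
\[
(a,b,c)(i,m,j)=(i+\beta(a,m)+cj,\,m+jb,\,j).
\]
The vector $e=(1,0,0)\in M$ is fixed by $\Lambda$, and $e=ze'-e'$ for
$e'=(0,0,1)\in M$.

Let $W$ be the group of finitely supported functions from $\omega^\omega$ to
$M$. The standard Borel group $G=W\rtimes\Lambda$ has a Borel action on
$Y=\Tr\times M\times W$, given by
\[
(f,\lambda)(T,m,g)=\Bigl(T,\ \lambda m+\sum_\sigma f(\sigma),\
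\lambda g+f\cdot1_{\omega^\omega\setminus[T]}\Bigr).
\]
The points $x_T=(T,0,0)$ and $y_T=(T,e,0)$ lie in different orbits when
$[T]=\varnothing$. If $\sigma\in[T]$, then the function $e\delta_\sigma$ with
value $e$ at $\sigma$ and $0$ elsewhere sends $x_T$ to $y_T$.

Suppose that $F$ is a reduction from $G\ltimes Y$ to $\mathcal{H}$. By Lemma
\ref{lem:trees} there are $T$ and $\sigma,\tau\in[T]$ such that the homomorphism
$\psi=F(\cdot,x_T)$, defined on the stabilizer of $x_T$, does not kill
$e(\delta_\sigma-\delta_\tau)$. This element is the commutator of $z$ and
$e'(\delta_\sigma-\delta_\tau)$, both of which fix $x_T$. So $\psi(z)$ is not
the identity. Since $\Lambda$ fixes $x_T$, it follows that for $a,b\in2^\omega$
\[
(a,b)\in B\quad\text{iff}\quad\bigl(\psi(a,0,0),\psi(0,b,0)\bigr)\in C.
\]
The Borel map $b\mapsto\psi(0,b,0)$ is continuous on some Cantor set
$Z\subset2^\omega$. Hence every section of $B$ meets $Z$ in a
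$\boldsymbol{\Sigma}^0_\xi$ subset of $Z$. But every $\boldsymbol{\Pi}^0_\xi$
subset of $Z$ is a section of $B$, which is a contradiction.
\end{proof}

Theorems \ref{thm:five} and \ref{thm:noBorel} settle the Polish and Borel cases
of \cite[Problem 9.2]{Lu}. The other two cases are immediate, because every
groupoid is reducible to its orbit equivalence relation. Thus a universal
countable Borel equivalence relation is a universal countable groupoid.
Likewise a complete analytic equivalence relation, regarded as a principal
analytic groupoid as in \cite{Lu}, is a universal analytic groupoid.

\section{Further directions and open problems}\label{sec:problems}

Theorem \ref{thm:main} uses simplicity and no other regularity property. We do
not know whether functorial complexity also detects amenability.

\begin{problem}
Is the groupoid of all simple C*-algebras reducible to the groupoid of amenable
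simple C*-algebras? Is it reducible to the groupoid of simple AI algebras?
\end{problem}

The relation $E$ is $\boldsymbol{\Pi}^0_4$, and the two successive limits in its
definition are both needed for \eqref{eq:split}.

\begin{problem}
Is every $\boldsymbol{\Pi}^0_3$ orbit equivalence relation reducible, as a
groupoid, to the groupoid of simple C*-algebras?
\end{problem}

Finally, the proof of Theorem \ref{thm:noBorel} relies on groupoids with large
isotropy groups, whereas the proof of Theorem \ref{thm:main} does not.

\begin{problem}
Is there a Borel groupoid to which every Borel equivalence relation is
reducible?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AMM} I. Aharoni, B. Maurey, and B. S. Mityagin, \emph{Uniform
embeddings of metric spaces and of Banach spaces into Hilbert spaces}, Israel
J. Math. \textbf{52} (1985).

\bibitem{Ba} W. Banaszczyk, \emph{On the existence of exotic Banach--Lie
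groups}, Math. Ann. \textbf{264} (1983).

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of
Polish group actions}, Cambridge University Press, 1996.

\bibitem{Ch} R. Chen, \emph{Representing Polish groupoids via metric
structures}, arXiv:1908.03268.

\bibitem{dLG} K. de Leeuw and I. Glicksberg, \emph{The decomposition of certain
group representations}, J. Analyse Math. \textbf{15} (1965).

\bibitem{DLP} L. Ding, R. Li, and B. Peng, \emph{Complete orbit equivalence
relation and non-universal Polish groups}, arXiv:2601.13030.

\bibitem{EFPRTT} G. A. Elliott, I. Farah, V. I. Paulsen, C. Rosendal, A. S.
Toms, and A. T\"ornquist, \emph{The isomorphism relation for separable
C*-algebras}, Math. Res. Lett. \textbf{20} (2013).

\bibitem{FS} I. Farah and S. Solecki, \emph{Borel subgroups of Polish groups},
Adv. Math. \textbf{199} (2006).

\bibitem{FTT} I. Farah, A. S. Toms, and A. T\"ornquist, \emph{Turbulence, orbit
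equivalence, and the classification of nuclear C*-algebras}, J. Reine Angew.
Math. \textbf{688} (2014).

\bibitem{FrSt} H. Friedman and L. Stanley, \emph{A Borel reducibility theory
for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989).

\bibitem{Ga1} S. Gao, \emph{Some dichotomy theorems for isomorphism relations
of countable models}, J. Symbolic Logic \textbf{66} (2001).

\bibitem{Ga2} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem{GK} S. Gao and A. S. Kechris, \emph{On the classification of Polish
metric spaces up to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003).

\bibitem{HM} M. Harrison-Trainor and A. Montalb\'an, \emph{The tree of tuples
of a structure}, J. Symbolic Logic \textbf{87} (2022).

\bibitem{HC} W. Herer and J. P. R. Christensen, \emph{On the existence of
pathological submeasures and the construction of exotic topological groups},
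Math. Ann. \textbf{213} (1975).

\bibitem{Hj} G. Hjorth, \emph{Classification and orbit equivalence relations},
American Mathematical Society, 2000.

\bibitem{HK} G. Hjorth and A. S. Kechris, \emph{Borel equivalence relations and
classifications of countable models}, Ann. Pure Appl. Logic \textbf{82} (1996).

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer,
1995.

\bibitem{KSV} J. F. Knight, A. A. Soskova, and S. V. Vatev, \emph{Coding in
graphs and linear orderings}, J. Symbolic Logic \textbf{85} (2020).

\bibitem{Lu} M. Lupini, \emph{Polish groupoids and functorial complexity},
Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1407.6671.

\bibitem{Me1} J. Melleray, \emph{On the geometry of Urysohn's universal metric
space}, Topology Appl. \textbf{154} (2007).

\bibitem{Me2} J. Melleray, \emph{Computing the complexity of the relation of
isometry between separable Banach spaces}, Math. Log. Q. \textbf{53} (2007).

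\bibitem{RZ} C. Rosendal and J. Zielinski, \emph{Compact metrizable structures
and classification problems}, J. Symbolic Logic \textbf{83} (2018).

\bibitem{Sa} M. Sabok, \emph{Completeness of the isomorphism problem for
separable C*-algebras}, Invent. Math. \textbf{204} (2016); arXiv:1306.1049.

\bibitem{Us1} V. V. Uspenskij, \emph{A universal topological group with a
countable base}, Funct. Anal. Appl. \textbf{20} (1986).

\bibitem{Us2} V. V. Uspenskij, \emph{On subgroups of minimal topological
groups}, Topology Appl. \textbf{155} (2008).

\bibitem{Zi} J. Zielinski, \emph{The complexity of the homeomorphism relation
between compact metric spaces}, Adv. Math. \textbf{291} (2016).

\end{thebibliography}
\end{document}
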